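\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[arrow,matrix,curve,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\spn}{\operatorname{span}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Subalgebras of Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Nielsen--Schreier theorem for graph algebras. Every graded $*$-subalgebra of the complex Leavitt path algebra of a countable graph is a full corner of a Leavitt path algebra, and its closure is a full corner of a graph $C^*$-algebra. A finitely generated one is isomorphic to the algebra of a finite graph. The proof rests on a description of these corners that does not mention graphs. As a consequence, the $C^*$-algebras of countable graphs with Condition~(L) are, up to stable isomorphism, exactly the subalgebras of $\cO_2$ generated by homogeneous polynomials.
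\end{abstract}

\maketitle

\section{Introduction}

Much of the usefulness of graph algebras comes from the fact that natural constructions do not lead out of the class. The basic instance concerns ideals: gauge-invariant ideals of graph $C^*$-algebras are graph $C^*$-algebras, and graded ideals of Leavitt path algebras are Leavitt path algebras. In this paper we show that the phenomenon is far more general. Take any set of homogeneous polynomials in the generators of $C^*(E)$ and their adjoints. We prove that the $C^*$-algebra they generate is stably isomorphic to a graph $C^*$-algebra, and that it is isomorphic to the $C^*$-algebra of a finite graph if the set is finite. The corresponding statements hold before completion. No relations among the polynomials are assumed, and $E$ may have sinks and infinite emitters. This is an analogue of the theorem of Nielsen and Schreier that subgroups of free groups are free.

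Several kinds of subalgebras have been treated before, each by its own construction. For ideals, a graph was proposed by Deicke, Hong, and Szyma\'nski \cite{DHS}. Ruiz and Tomforde \cite{RT} showed that it can fail in the presence of breaking vertices and gave a correct one, and Va\v{s} \cite{Vas} found a graph that also respects the grading. Corners were studied by Crisp \cite{Cri}, Arklint and Ruiz \cite{AR}, and Abrams and Nam \cite{AN}. The fixed-point algebras of compact groups acting linearly on the generators of $\cO_n$, introduced by Doplicher and Roberts \cite{DR}, were identified with corners of graph algebras in \cite{MRS} and \cite{KPRR}. In all of these cases the new graph is read off from the old graph or from a representation. A general subalgebra comes with no such data, and the graph has to be extracted from the algebra itself.

Section~\ref{prelim-sec} contains preliminaries, and Section~\ref{problem-sec} gives examples showing that our hypotheses are needed. In Section~\ref{construction-sec} we introduce \emph{grids}, which are certain families of finite-dimensional subspaces, and we build a graph from a grid. Theorem~\ref{recognition-thm} says that the graded $*$-algebras with a grid are exactly the corners of Leavitt path algebras cut out by sets of vertices. Grids pass to subalgebras, and in Section~\ref{sub-sec} this gives the main result, Theorem~\ref{main-thm}, together with applications to fixed-point algebras and to subalgebras of $\cO_2$. In Section~\ref{fg-sec} we treat finitely generated subalgebras. We also prove there that a closed gauge-invariant subalgebra is automatically a Cuntz--Krieger algebra as soon as it contains a polynomial Cuntz--Krieger family of the appropriate kind (Theorem~\ref{closed-thm}).

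We work over $\C$ and use the involution throughout. For ideals, the results of \cite{RT} and \cite{Vas} are sharper than what our theorem gives, since they provide isomorphisms and hold over every field.

\section{Preliminaries} \label{prelim-sec}

Our conventions are those of \cite{RT}, except that all graphs are countable.

\begin{definition}
Let $E=(E^0,E^1,r,s)$ be a graph. A vertex is a \emph{sink} if it emits no edges, and \emph{regular} if it emits a finite nonzero number of edges. The graph is \emph{row-finite} if each vertex is a sink or regular. A \emph{path} $\alpha=e_1\cdots e_k$ has $r(e_i)=s(e_{i+1})$ and length $|\alpha|=k$, and vertices are paths of length zero. The graph satisfies \emph{Condition~(L)} if each cycle has an exit.
\end{definition}

\begin{definition}
A \emph{Cuntz--Krieger $E$-family} consists of mutually orthogonal projections $p_v$ and partial isometries $s_e$ with mutually orthogonal ranges such that $s_e^*s_e=p_{r(e)}$, $s_es_e^*\leq p_{s(e)}$, and $p_v=\sum_{s(e)=v}s_es_e^*$ for regular $v$. The algebra $C^*(E)$ is generated by a universal such family, and its \emph{gauge action} is given by $\gamma_z(p_v)=p_v$ and $\gamma_z(s_e)=zs_e$.
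\end{definition}

The $*$-subalgebra $L(E)$ generated by the universal family is the complex Leavitt path algebra \cite{Tom}, and we call its elements \emph{polynomials}. We write $v$ for $p_v$ and $\alpha$ for $s_{e_1}\cdots s_{e_k}$. Then $L(E)$ is spanned by the elements $\alpha\beta^*$ with $r(\alpha)=r(\beta)$, and
\begin{equation} \label{mult-eq}
(\alpha\beta^*)(\mu\nu^*)=\begin{cases}
\alpha\mu'\nu^* & \text{if } \mu=\beta\mu',\\
\alpha(\nu\beta')^* & \text{if } \beta=\mu\beta',\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For the graph with one vertex and $n$ loops we write $L_n\subseteq\cO_n$, with generators $s_1,\dots,s_n$.

We use the two uniqueness theorems. Let $\phi$ be a $*$-homomorphism on $C^*(E)$ with $\phi(v)\neq0$ for all $v\in E^0$. Then $\phi$ is injective if it intertwines $\gamma$ with a circle action \cite{BHRS}, and also if $E$ satisfies Condition~(L) \cite{DT}.

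\begin{definition}
Let $\gamma$ be a continuous circle action on a $C^*$-algebra. An element $x$ is \emph{homogeneous of degree $d$} if $\gamma_z(x)=z^dx$ for all $z$. In this paper a \emph{graded $*$-algebra} is a $*$-subalgebra $B$ of such a $C^*$-algebra that is spanned by homogeneous elements. We write $B=\bigoplus_dB_d$, and $\overline{B}$ for the closure.
\end{definition}

Thus the graded $*$-subalgebras of $L(E)$ are the $*$-algebras generated by sets of homogeneous polynomials. The following standard argument lets us pass to closures.

\begin{lemma} \label{norm-lem}
Let $\theta:B\to C$ be a degree-preserving $*$-isomorphism of graded $*$-algebras, and suppose $B_0$ is a union of finite-dimensional $*$-subalgebras. Then $\theta$ extends to an equivariant isomorphism $\overline{B}\to\overline{C}$.
\end{lemma}

\begin{proof}
The map $\theta$ is isometric on each finite-dimensional $*$-subalgebra, hence on $B_0$. Averaging over the circle gives a faithful conditional expectation $\Phi$ on $\overline{B}$, which sends an element of $B$ to its component in $B_0$. Left multiplication on the Hilbert module with inner product $\Phi(y^*y')$ is a faithful representation of $\overline{B}$, so for $x\in B$,
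$$\|x\|^2=\sup\{\|\Phi(y^*x^*xy)\| : y\in B,\ \|\Phi(y^*y)\|\leq1\}.$$
The same formula holds in $C$. Hence $\theta$ is isometric.
\end{proof}

\begin{definition}
For a graph $F$ and $X\subseteq F^0$, put
$$L(F)_X:=\spn\{\mu\nu^* : s(\mu),s(\nu)\in X\},$$
and let $C^*(F)_X$ be its closure. We call $X$ a \emph{set of roots} if every vertex is the range of a path with source in $X$.
\end{definition}

If $X$ is a set of roots, these algebras are full corners. In that case $L(F)_X$ is Morita equivalent to $L(F)$, and $C^*(F)_X\otimes\K\cong C^*(F)\otimes\K$ by \cite{Bro}.

\section{Problems with Arbitrary Subalgebras} \label{problem-sec}

Our theorem concerns subalgebras that are self-adjoint, graded, and generated by polynomials. None of these conditions can be omitted, even in $\cO_2$.

\begin{example}[The involution]
The span of $s_1s_2^*$ is a graded subalgebra of $L_2$ with zero multiplication. It is not a corner of a Leavitt path algebra.
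\end{example}

\begin{example}[The grading]
The polynomial $s_1+s_1^*$ has spectrum $[-2,2]$, so it generates a copy of $C_0([-2,2]\setminus\{0\})$. The stabilization of this algebra has no nonzero projections, so it is not stably isomorphic to a graph $C^*$-algebra. Worse, Choi's non-nuclear subalgebra of $\cO_2$ \cite{Cho} is generated by two polynomials.
\end{example}

\begin{example}[Polynomial generators] \label{closed-ex}
The projections $\alpha\alpha^*$ generate a copy of the continuous functions on the Cantor set, on which the gauge action is trivial. The Cantor set maps onto $[0,1]$, so $C_0((0,1])$ occurs as a closed gauge-invariant subalgebra of $\cO_2$.
\end{example}

For infinitely generated subalgebras one also has to allow corners in the conclusion.

\begin{example} \label{UHF-ex}
The degree-zero part of $L_2$ is a graded $*$-subalgebra whose closure is the UHF algebra $M_{2^\infty}$. This is not a graph $C^*$-algebra. Indeed, a graph whose $C^*$-algebra is unital and AF has finitely many vertices and no cycles \cite{DT}. It therefore has a sink, and a sink gives a minimal projection.
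\end{example}

\section{Constructing a Graph from a Graded Algebra} \label{construction-sec}

\begin{definition} \label{grid-def}
A \emph{grid} for a graded $*$-algebra $B$ is a family of finite-dimensional subspaces $B(m,n)\subseteq B_{m-n}$, for integers $m,n\geq0$, such that
\begin{itemize}
\item[(G1)] $B(m,n)^*=B(n,m)$ and $B(l,m)B(m,n)\subseteq B(l,n)$;
\item[(G2)] $B(m,n)\subseteq B(m+1,n+1)$;
\item[(G3)] every homogeneous element of $B$ lies in some $B(m,n)$.
\end{itemize}
\end{definition}

\begin{remark} \label{hereditary-rem}
If $B'$ is a graded $*$-subalgebra of $B$, then the spaces $B'\cap B(m,n)$ form a grid for $B'$.
\end{remark}

For a finite graph without sinks, the spans of the $\alpha\beta^*$ with $|\alpha|=m$ and $|\beta|=n$ form a grid. With infinite emitters these spans are neither finite dimensional nor nested. We repair this by allowing fewer and fewer edges as one moves along a path.

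\begin{proposition} \label{grid-prop}
For every graph $E$, the algebra $L(E)$ has a grid.
\end{proposition}

\begin{proof}
Write $E$ as the union of finite subgraphs $E_0\subseteq E_1\subseteq\cdots$. Call a path $\alpha=e_1\cdots e_k$ \emph{$n$-small} if $k\leq n$, $s(\alpha)\in E_n^0$, and $e_j\in E^1_{n-j}$ for $1\leq j\leq k$. Define
$$L(m,n):=\spn\{\alpha\beta^* : \alpha \text{ is $m$-small},\ \beta \text{ is $n$-small},\ m-|\alpha|=n-|\beta|\}.$$
There are finitely many $n$-small paths, an $n$-small path is $(n+1)$-small, and every path is $n$-small for large $n$. Hence $L(m,n)$ is finite dimensional and (G2) and (G3) hold. Clearly $L(m,n)^*=L(n,m)$.

Let $\alpha\beta^*\in L(l,m)$ and $\mu\nu^*\in L(m,n)$ be spanning elements with nonzero product. By \eqref{mult-eq}, after taking adjoints if necessary, we may assume that $\mu=\beta\mu'$, so the product is $\alpha\mu'\nu^*$. The $i$th edge of $\mu'$ lies in $E_{m-|\beta|-i}=E_{l-|\alpha|-i}$, and
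$$l-|\alpha\mu'|=m-|\mu|=n-|\nu|\geq0.$$
Thus $\alpha\mu'$ is $l$-small and the product lies in $L(l,n)$.
\end{proof}

Now let $B$ be any graded $*$-algebra with a grid. Each $B(n,n)$ is a finite-dimensional $C^*$-algebra. Let $1_n$ be its unit, and put $1_{-1}:=0$. By (G2) we have $1_{n-1}\leq1_n$. If $b\in B(m,n)$, then $bb^*\in B(m,m)$ and $b^*b\in B(n,n)$, so $b=1_mb1_n$.

Consider the pairs $(n,p)$ in which $p$ is a minimal projection of $B(n,n)$. Write $(m,q)\sim(n,p)$ if there is $u\in B(m,n)$ with $u^*u=p$ and $uu^*=q$. By (G1) this is an equivalence relation. It has countably many classes, since only finitely many occur for each $n$.

\begin{lemma} \label{Schur-lem}
If $(m,q)\not\sim(n,p)$, then $qB(m,n)p=0$.
\end{lemma}

\begin{proof}
Suppose $0\neq b\in qB(m,n)p$. Then $b^*b\in pB(n,n)p=\C p$, so after rescaling $b^*b=p$. Now $bb^*$ is a nonzero projection in $qB(m,m)q=\C q$, and hence equals $q$.
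\end{proof}

\begin{definition} \label{graph-def}
Let $V$ be the set of equivalence classes, and choose a representative $(n_v,p_v)$ of each $v\in V$. We build a graph $F$ in two steps.

First, for each $v\in V$ write $p_v$ as a sum of orthogonal minimal projections $q_e$ of $B(n_v+1,n_v+1)$. Each summand gives an edge $e$, where $s(e)=v$ and $r(e)$ is the class of $(n_v+1,q_e)$. Choose
$$t_e\in B(n_v+1,n_{r(e)}) \quad\text{with}\quad t_e^*t_e=p_{r(e)} \quad\text{and}\quad t_et_e^*=q_e.$$

Second, for each $n\geq0$ write $1_n-1_{n-1}=\sum_{x\in X_n}q_x$ as a sum of orthogonal minimal projections of $B(n,n)$. For $x\in X_n$, let $v(x)$ be the class of $(n,q_x)$, and choose
$$t_x\in B(n,n_{v(x)}) \quad\text{with}\quad t_x^*t_x=p_{v(x)} \quad\text{and}\quad t_xt_x^*=q_x.$$
Attach a path $h_x$ of length $n+1$ from a new vertex $x$ to $v(x)$, using new edges and new intermediate vertices.

Let $F$ be the resulting graph, and let $X$ be the disjoint union of the $X_n$. Then $F$ is countable and row-finite, and it has no sinks.
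\end{definition}

\begin{example}
Give $L_2$ the grid spanned by the $\alpha\beta^*$ with $|\alpha|=m$ and $|\beta|=n$, and restrict it to subalgebras. For the subalgebra of Example~\ref{UHF-ex} we have $B(n,n)\cong M_{2^n}(\C)$ and $B(m,n)=0$ when $m\neq n$, so $F$ is
$$\xymatrix{x \ar[r] & v_0 \ar@/^/[r] \ar@/_/[r] & v_1 \ar@/^/[r] \ar@/_/[r] & v_2 \ar@/^/[r] \ar@/_/[r] & \cdots}$$
For the fixed-point algebra of $s_1\mapsto s_1$, $s_2\mapsto-s_2$, the class of $(|\alpha|,\alpha\alpha^*)$ is the parity of the number of letters $s_2$ in $\alpha$. Then $V$ has two vertices, and each emits one edge to each.
\end{example}

\begin{theorem} \label{recognition-thm}
For a graded $*$-algebra $B$ the following are equivalent.
\begin{itemize}
\item[(1)] $B$ has a grid.
\item[(2)] There are a row-finite graph $F$ with no sinks, a set of roots $X$, and a degree-preserving $*$-isomorphism $\theta:L(F)_X\to B$.
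\item[(3)] There is a degree-preserving $*$-embedding of $B$ into $L(E)$ for some graph $E$.
\end{itemize}
Any $\theta$ as in (2) extends to an equivariant isomorphism $C^*(F)_X\to\overline{B}$.
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{grid-prop} and Remark~\ref{hereditary-rem}. In particular the degree-zero part of $L(F)_X$ is a union of finite-dimensional $*$-subalgebras, so the last assertion follows from Lemma~\ref{norm-lem}.

Assume (1), and take $F$ and $X$ from Definition~\ref{graph-def}. Let $P_m$ be the finite set of paths of length $m+1$ with source in $X$ and range in $V$. With $P_{-1}=\emptyset$ we have
$$P_m=\{h_x : x\in X_m\}\ \sqcup\ \{\mu e : \mu\in P_{m-1},\ s(e)=r(\mu)\}.$$
Define $t_{h_x}:=t_x$ and $t_{\mu e}:=t_\mu t_e$. We claim that
\begin{equation} \label{t-eq}
t_\mu\in B(m,n_{r(\mu)}) \quad\text{and}\quad t_\mu^*t_\mu=p_{r(\mu)} \qquad\text{for } \mu\in P_m.
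\end{equation}
This holds for the paths $h_x$. Suppose it holds for $\mu\in P_m$, and let $s(e)=r(\mu)=v$. By (G2) we have $t_\mu\in B(m+1,n_v+1)$, so $t_\mu t_e\in B(m+1,n_{r(e)})$ by (G1). Also $t_e^*t_\mu^*t_\mu t_e=t_e^*p_vt_e=p_{r(e)}$. This proves \eqref{t-eq}.

Since $p_v=\sum_{s(e)=v}t_et_e^*$, for $\mu\in P_m$ and $\nu\in P_n$ with common range $v$ we have
\begin{equation} \label{refine-eq}
t_\mu t_\nu^*=\sum_{s(e)=v}t_{\mu e}t_{\nu e}^*.
\end{equation}
By induction on $m$ it follows that
$$\sum_{\mu\in P_m}t_\mu t_\mu^*=(1_m-1_{m-1})+1_{m-1}=1_m.$$
Projections whose sum is a projection are mutually orthogonal, so
\begin{equation} \label{orth-eq}
t_\mu^*t_\nu=\delta_{\mu,\nu}\,p_{r(\mu)} \qquad\text{for } \mu,\nu\in P_m.
\end{equation}

Next we show that
\begin{equation} \label{basis-eq}
\{t_\mu t_\nu^* : \mu\in P_m,\ \nu\in P_n,\ r(\mu)=r(\nu)\} \text{ is a basis of } B(m,n).
\end{equation}
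Linear independence follows from \eqref{orth-eq}. If $b\in B(m,n)$, then
$$b=1_mb1_n=\sum_{\mu\in P_m,\ \nu\in P_n}t_\mu(t_\mu^*bt_\nu)t_\nu^*,$$
and $t_\mu^*bt_\nu\in p_{r(\mu)}B(n_{r(\mu)},n_{r(\nu)})p_{r(\nu)}$. This space is zero if $r(\mu)\neq r(\nu)$, by Lemma~\ref{Schur-lem}, and it is $\C p_v$ if $r(\mu)=r(\nu)=v$. This proves \eqref{basis-eq}.

For $v\in V$ we have $0\neq p_v\leq1_{n_v}$, so $t_\mu^*p_v\neq0$ for some $\mu\in P_{n_v}$, and then $r(\mu)=v$ by Lemma~\ref{Schur-lem}. All other vertices lie on the paths $h_x$. Hence $X$ is a set of roots.

Finally, let $C:=L(F)_X$, and let $C(m,n)$ be the span of the $\mu\nu^*$ with $\mu\in P_m$, $\nu\in P_n$, and $r(\mu)=r(\nu)$. The Cuntz--Krieger relations show that \eqref{refine-eq} and \eqref{orth-eq} hold in $L(F)$ with $\mu$ in place of $t_\mu$ and $v$ in place of $p_v$. Thus $\mu\nu^*\mapsto t_\mu t_\nu^*$ defines linear bijections $C(m,n)\to B(m,n)$. They respect adjoints, the products in (G1), and the inclusions in (G2).

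The spaces $C(m,n)$ span $C$. Indeed, if $\mu$ and $\nu$ start in $X$ and have a common range outside $V$, then $\mu=\nu$ is an initial segment of some $h_x$, and $\mu\mu^*=h_xh_x^*$. So $C_d$ is the increasing union of the $C(n+d,n)$, and our bijections combine to give a degree-preserving, $*$-preserving linear bijection $\theta:C\to B$. By (G2), any two homogeneous elements lie in spaces $C(l,m)$ and $C(m,n)$ with the same $m$. Hence $\theta$ is multiplicative.
\end{proof}

\section{Graded Subalgebras and Their Closures} \label{sub-sec}

\begin{theorem} \label{main-thm}
Let $E$ be a graph, and let $B$ be any graded $*$-subalgebra of $L(E)$. Then there are a row-finite graph $F$ with no sinks and a set of roots $X$ such that
$$B\cong L(F)_X \qquad\text{and}\qquad \overline{B}\cong C^*(F)_X,$$
by a gauge-equivariant $*$-isomorphism. In particular, $B$ is Morita equivalent to $L(F)$, and $\overline{B}\otimes\K\cong C^*(F)\otimes\K$.
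\end{theorem}

\begin{proof}
The algebra $B$ satisfies condition (3) of Theorem~\ref{recognition-thm}.
\end{proof}

\begin{corollary}
A $C^*$-subalgebra of $C^*(E)$ generated by homogeneous polynomials is nuclear, satisfies the UCT, and has free $K_1$-group.
\end{corollary}

\begin{proof}
The $C^*$-algebras of row-finite graphs have these properties (see \cite{Rae}), and stable isomorphism preserves them.
\end{proof}

The theorem has content even when $B=L(E)$. It then gives a version of the desingularization of Drinen and Tomforde \cite{DT} that respects the standard gauge actions.

\begin{corollary}
Every graph $C^*$-algebra is gauge-equivariantly isomorphic to a full corner $C^*(F)_X$, where $F$ is row-finite and has no sinks. \qed
\end{corollary}

In the next corollary the group need not act linearly on the edges.

\begin{corollary} \label{fixed-cor}
Let a compact group $\Gamma$ act continuously on $C^*(E)$, commuting with the gauge action. Suppose that every polynomial lies in a finite-dimensional $\Gamma$-invariant subspace of $L(E)$. Then $C^*(E)^\Gamma$ is stably isomorphic to a graph $C^*$-algebra.
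\end{corollary}

\begin{proof}
Averaging over $\Gamma$ is a contraction onto $C^*(E)^\Gamma$ that maps $L(E)$ into itself. Hence the graded $*$-algebra $L(E)^\Gamma$ is dense in $C^*(E)^\Gamma$.
\end{proof}

\begin{corollary}
Let $E$ be row-finite with no sinks. Every gauge-invariant $C^*$-subalgebra of $C^*(E)$ that contains all the projections $\alpha\alpha^*$ is stably isomorphic to a graph $C^*$-algebra.
\end{corollary}

\begin{proof}
By the spectral theorem for bimodules of \cite{HPP}, a closed gauge-invariant bimodule over the $C^*$-algebra generated by the $\alpha\alpha^*$ is generated by the elements $\alpha\beta^*$ that it contains. So Theorem~\ref{main-thm} applies.
\end{proof}

The countable free groups are exactly the subgroups of the free group on two generators. The analogue for graph algebras is the following.

\begin{corollary} \label{O2-cor}
A $C^*$-algebra is stably isomorphic to the $C^*$-algebra of a graph satisfying Condition~(L) if and only if it is stably isomorphic to a $C^*$-subalgebra of $\cO_2$ generated by homogeneous polynomials.
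\end{corollary}

\begin{proof}
Let $B\subseteq L_2$ be a graded $*$-subalgebra, and let $F$ and $X$ be as in Theorem~\ref{main-thm}. Suppose $c$ is a cycle in $F$ with no exit, and let $\tau$ be a path from $X$ to $s(c)$. Then $\tau c\tau^*$ corresponds to a nonzero $u\in L_2$ of degree $|c|$ with $u^*u=uu^*$. Write $u=\sum\lambda_{\alpha,\beta}\,\alpha\beta^*$ with $|\alpha|=m$, $|\beta|=n$, and $m-n=|c|$. The normalized trace of $M_{2^\infty}$ takes the value $2^{-m}\sum|\lambda_{\alpha,\beta}|^2$ at $uu^*$ and the value $2^{-n}\sum|\lambda_{\alpha,\beta}|^2$ at $u^*u$. This is a contradiction, so $F$ satisfies Condition~(L).

The converse is a familiar embedding (compare \cite{BS}). Let $F$ satisfy Condition~(L). Choose words $a_v$ in $s_1,s_2$, for $v\in F^0$, none an initial segment of another. For each $v$ choose words $c_e$, for $e\in s^{-1}(v)$, with the same property, and with $\sum c_ec_e^*=1$ if $v$ is regular. The homogeneous polynomials $a_va_v^*$ and $a_{s(e)}c_ea_{r(e)}^*$ form a Cuntz--Krieger $F$-family. By Condition~(L) they generate a copy of $C^*(F)$.
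\end{proof}

\section{Finitely Generated Subalgebras} \label{fg-sec}

For finitely generated subalgebras we can remove the corner by collapsing a spanning forest. The following lemma is due to Crisp \cite{Cri}. We include a proof because we need to keep track of polynomials and of sinks.

\begin{lemma} \label{Crisp-lem}
Let $H$ be a finite graph with a set of roots $X$. There are a finite graph $G$, with the same number of sinks as $H$, and an isomorphism $C^*(G)\to C^*(H)_X$ that carries $L(G)$ onto $L(H)_X$.
\end{lemma}

\begin{proof}
For each vertex $v\notin X$ choose the last edge of a shortest path from $X$ to $v$, and let $T$ be the set of chosen edges. Each vertex $v$ is the range of a unique path $\tau_v$ in $T$ with source in $X$. Write $u\succeq v$ if $\tau_v$ is an initial segment of $\tau_u$. Define
$$Q_v:=\tau_v\Big(v-\sum_{e\in T,\ s(e)=v}ee^*\Big)\tau_v^* \qquad\text{and}\qquad w_e:=\tau_{s(e)}\,e\,\tau_{r(e)}^*.$$
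The $Q_v$ are mutually orthogonal projections, and $\tau_v\tau_v^*=\sum_{u\succeq v}Q_u$. We have $w_e^*w_e=\tau_{r(e)}\tau_{r(e)}^*$, and if $v$ is not a sink, then
$$Q_v=\sum_{e\notin T,\ s(e)=v}w_ew_e^*.$$
Let $G^0:=\{v : Q_v\neq0\}$ and $G^1:=\{(e,u) : e\notin T,\ u\in G^0,\ u\succeq r(e)\}$, where $(e,u)$ goes from $s(e)$ to $u$. The formulas above show that $G$ and $H$ have the same sinks, and that the elements $Q_v$ and $w_eQ_u$ form a Cuntz--Krieger $G$-family in $L(H)_X$.

Let $\phi:C^*(G)\to C^*(H)_X$ be the resulting homomorphism. It intertwines the gauge action with the circle action that fixes the edges in $T$ and multiplies the other edges by $z$. Hence $\phi$ is injective.

The algebra $\phi(L(G))$ contains every $\tau_v\tau_v^*$, and in particular the vertices in $X$. It also contains every $w_e$, since $w_e=\tau_{r(e)}\tau_{r(e)}^*$ for $e\in T$ and $w_e=\sum_{u\succeq r(e)}w_eQ_u$ for $e\notin T$. If $\alpha=e_1\cdots e_k$ starts in $X$, then $\alpha\tau_{r(\alpha)}^*=w_{e_1}\cdots w_{e_k}$. Finally $\alpha\beta^*=(\alpha\tau_v^*)(\beta\tau_v^*)^*$ when $r(\alpha)=r(\beta)=v$. Thus $\phi(L(G))=L(H)_X$.
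\end{proof}

By Proposition~\ref{grid-prop} and Remark~\ref{hereditary-rem}, the next theorem applies to graded $*$-subalgebras of $L(E)$ for any graph $E$.

\begin{theorem} \label{fg-thm}
Let $B$ be a finitely generated graded $*$-algebra with a grid. Then $B$ is unital, and for each nonzero projection $p\in B_0$ there are a finite graph $G$ and an isomorphism $C^*(G)\to p\overline{B}p$ that carries $L(G)$ onto $pBp$. If $1\in\spn B_kB_{-k}$ for some $k\geq1$, then $G$ can be chosen with no sinks.
\end{theorem}

\begin{proof}
Identify $B$ with $L(F)_X$ as in the proof of Theorem~\ref{recognition-thm}. Choose $N$ so that $p\in B(N,N)$ and $B$ is generated by the $B(m,n)$ with $m,n\leq N$. Then $1_N$ is a unit for $B$. Hence $X_n=\emptyset$ for $n>N$, and $X$ is finite.

Let $F_N$ be the finite subgraph formed by the paths of length at most $N+1$ that start in $X$. A vertex that emits an edge in $F_N$ emits in $F_N$ all of the edges that it emits in $F$. So the generators indexed by $F_N$ form a Cuntz--Krieger $F_N$-family, and the gauge-invariant uniqueness theorem gives $L(F_N)\subseteq L(F)$. By \eqref{basis-eq}, the subalgebra $L(F_N)_X$ of $B$ contains the generators of $B$. Therefore $B=L(F_N)_X$.

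The basis \eqref{basis-eq} of $B(N,N)$ is a system of matrix units. After conjugating by a unitary of $B(N,N)$ we may thus assume that $p=\sum_{\mu\in Y}\mu\mu^*$ with $Y\subseteq P_N$. Let $H'$ be the part of $F_N$ that can be reached from $r(Y)$. Form $H$ by adding to $H'$, for each $\mu\in Y$, a new vertex with one edge to $r(\mu)$, and let $X'$ be the set of new vertices. This is a set of roots for $H$. Both $pBp$ and $L(H)_{X'}$ are isomorphic, as graded $*$-algebras, to the algebra of $Y\times Y$ matrices whose $(\mu,\nu)$-entry lies in $r(\mu)L(H')r(\nu)$. Now Lemma~\ref{norm-lem} and Lemma~\ref{Crisp-lem} provide $G$.

Suppose $1\in\spn B_kB_{-k}$. Substituting this expression into itself shows that $1\in\spn B_{jk}B_{-jk}$ for all $j\geq1$. Assume that $\tau$ is a path in $F_N$ from $X$ to a sink of $F_N$, and take $jk>|\tau|$. The space $B_{-jk}$ is spanned by elements $\mu\nu^*$ in which $\nu$ is a path in $F_N$ longer than $\tau$. Such a path cannot extend $\tau$, so $B_{-jk}\tau\tau^*=0$. Hence $\tau\tau^*=0$, which is false. So $F_N$ has no sinks, and the same is then true of $H$ and $G$.
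\end{proof}

\begin{corollary} \label{fg-cor}
Let $E$ be any graph, and let $B\neq0$ be the $*$-algebra generated by finitely many homogeneous elements of $L(E)$. Then $B\cong L(G)$ and $\overline{B}\cong C^*(G)$ for a finite graph $G$. In particular, $B$ is finitely presented.
\end{corollary}

\begin{proof}
Take $p=1$ in Theorem~\ref{fg-thm}.
\end{proof}

\begin{corollary}
Up to isomorphism, the nonzero $C^*$-subalgebras of $\cO_2$ generated by finitely many homogeneous polynomials are exactly the $C^*$-algebras of nonempty finite graphs satisfying Condition~(L).
\end{corollary}

\begin{proof}
A graph $G$ satisfies Condition~(L) if and only if each nonzero ideal of $C^*(G)\otimes\K$ contains a nonzero projection. One direction is the uniqueness theorem. For the other, a cycle with no exit gives a corner isomorphic to $C(\mathbb{T})$, and hence an ideal stably isomorphic to $C_0(\mathbb{R})$. So Condition~(L) is preserved by stable isomorphism. The result now follows from Corollary~\ref{fg-cor} and the proof of Corollary~\ref{O2-cor}.
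\end{proof}

Recall from \cite{AR} that the $C^*$-algebra of a finite graph with no sinks is isomorphic to a Cuntz--Krieger algebra.

\begin{corollary}
Let $E$ be a finite graph, and let a finite group $\Gamma$ act on $C^*(E)$ by automorphisms that preserve $L(E)$ and commute with the gauge action. Then $C^*(E)^\Gamma$ and $C^*(E)\rtimes\Gamma$ are isomorphic to $C^*$-algebras of finite graphs. If $E$ has no sinks, they are Cuntz--Krieger algebras.
\end{corollary}

\begin{proof}
The regular representation embeds $C^*(E)\rtimes\Gamma$ in $M_{|\Gamma|}(C^*(E))$. It carries the algebraic crossed product $B$ onto a finitely generated graded $*$-subalgebra of $M_{|\Gamma|}(L(E))$, and the latter has the grid $M_{|\Gamma|}(L(m,n))$. If $p$ is the average of the group unitaries, then $p\overline{B}p\cong C^*(E)^\Gamma$. Apply Theorem~\ref{fg-thm} to $1$ and to $p$. When $E$ has no sinks we have $1=\sum_eee^*\in\spn B_1B_{-1}$.
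\end{proof}

Example~\ref{closed-ex} shows that a closed gauge-invariant subalgebra need not be generated by polynomials. A single polynomial Cuntz--Krieger relation is enough to exclude this.

\begin{theorem} \label{closed-thm}
Let $E$ be a graph, and let $A\neq0$ be a gauge-invariant $C^*$-subalgebra of $C^*(E)$ with a unit $1_A$. Suppose that $1_A=\sum_{i=1}^lx_ix_i^*$, where the $x_i\in A$ are homogeneous polynomials of a common degree $k\geq1$. Then $A\cap L(E)$ is finitely generated and dense in $A$, and $A$ is a Cuntz--Krieger algebra.
\end{theorem}

\begin{proof}
Let $B:=A\cap L(E)$, with the grid $B(m,n)=A\cap L(m,n)$. Choose $N$ such that $x_i\in B(n+k,n)$ for all $i$ and all $n\geq N$. If $b\in B(m,n)$ and $m\geq N+k$, then $b=\sum_ix_i(x_i^*b)$ and $x_i^*b\in B(m-k,n)$. Taking adjoints lowers $n$ in the same way. Hence $B$ is generated by the $B(m,n)$ with $m,n\leq N+k$. By Theorem~\ref{fg-thm}, it remains only to show that $B$ is dense in $A$. Since $A$ is gauge invariant, it suffices to approximate a homogeneous element $a\in A$, say of degree $d$.

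Fix $M$ with $M\geq N$ and $M+d\geq N$, and put $W:=L(M+d,M)$. Let $y_1,\dots,y_q$ be a basis for a complement of $W\cap A$ in $W$. Since $A$ is closed, there are bounded linear functionals $f_i$ on $C^*(E)$ that vanish on $A$ and satisfy $f_i(y_j)=\delta_{i,j}$. The map
$$R(c):=c-\sum_if_i(c)y_i$$
is completely bounded, fixes $A$ pointwise, and sends $W$ into $W\cap A\subseteq B$.

Let $\varepsilon>0$, and choose $b\in L(E)_d$ with $\|a-b\|<\varepsilon$. Choose $j\geq1$ with $b\in L(M+d+jk,M+jk)$. For a word $w=i_1\cdots i_j$ put $x_w:=x_{i_1}\cdots x_{i_j}$. Then $\sum_wx_wx_w^*=1_A$, and $x_w\in L(n+jk,n)$ for all $n\geq N$. By (G1), $x_w^*bx_{w'}\in W$ for all words $w,w'$ of length $j$. Therefore
$$b':=\sum_{w,w'}x_w\,R(x_w^*bx_{w'})\,x_{w'}^*$$
lies in $B$. The same expression with $a$ in place of $b$ equals $a$, because $R$ fixes $A$. The row $(x_w)_w$ has norm one, so $\|a-b'\|\leq\|R\|_{cb}\,\varepsilon$. Since $R$ does not depend on $\varepsilon$, we conclude that $a\in\overline{B}$.
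\end{proof}

\begin{corollary}
Let $u\in L_n$ be a unitary of degree zero, and let $\lambda_u$ be the endomorphism of $\cO_n$ with $\lambda_u(s_i)=us_i$. Every gauge-invariant $C^*$-algebra $A$ with $\lambda_u(\cO_n)\subseteq A\subseteq\cO_n$ is a Cuntz--Krieger algebra.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{closed-thm} with $x_i=us_i$.
\end{proof}

\section{Concluding Remarks} \label{concluding-sec}

We first record where the ingredients come from. A grid is a $C^*$-category with finite-dimensional morphism spaces, together with a not necessarily unital shift. Algebras built from such data go back to Doplicher and Roberts \cite{DR}, and a general framework is given by Kwa\'sniewski \cite{Kwa}. For categories of group representations, the passage to a graph whose vertices are the simple objects is due to Mann, Raeburn, and Sutherland \cite{MRS} (see also \cite{KPRR}), and Definition~\ref{graph-def} follows that idea. What we add is that the finite-dimensional data of Definition~\ref{grid-def} exist for every countable graph, that they characterize corners of Leavitt path algebras, and that they therefore control all graded $*$-subalgebras at once.

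Bilich and Dor-On \cite{BD} recently used intersections of the standard finite-dimensional subalgebras to show that a graded isomorphism of Leavitt path algebras of finite essential graphs forces strong shift equivalence. For subalgebras of $L_2$ that are spanned by monomials and contain all the $\alpha\alpha^*$, our construction amounts to dividing the set of words by a right congruence. In that case it is close to Stallings folding and to the type systems of \cite{BBQS}.

\begin{remark}
Proposition~\ref{grid-prop} uses only the rule \eqref{mult-eq}. It therefore applies to the span of the $\alpha\beta^*$ coming from a countable subgraph of an uncountable graph. Hence Theorem~\ref{main-thm} holds for graphs of any cardinality, provided that $B$ is countably generated.
\end{remark}

\begin{remark}
Intersections of graded $*$-subalgebras are graded $*$-subalgebras, and so are equalizers and pullbacks of graded $*$-homomorphisms. By Theorem~\ref{main-thm}, none of these constructions leads out of the Morita equivalence classes of Leavitt path algebras. Finite generation can be lost, however, so the analogue of Howson's theorem for free groups is false. If $z$ is not a root of unity, then the subalgebras $\{(b,b)\}$ and $\{(b,\gamma_z(b))\}$ of $L_2\oplus L_2$ are finitely generated, and their intersection is isomorphic to the algebra of Example~\ref{UHF-ex}.
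\end{remark}

\begin{remark}
We have not obtained a version of Theorem~\ref{main-thm} over arbitrary fields. The involution enters by forcing the finite-dimensional pieces of a subalgebra to be semisimple. Over an algebraically closed field, we do not know whether every graded subalgebra of a Leavitt path algebra that is graded von Neumann regular is Morita equivalent to a Leavitt path algebra.
\end{remark}

\end{document}
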